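\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\begin{document}

\title{The parity of the crank and elliptic curves of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta(n)$ be the excess of partitions of $n$ with even crank over those with odd crank. Choi, Kang and Lovejoy proved a family of congruences for $\beta(n)$ modulo powers of $5$ and asked when they gain a further power. We give a necessary and sufficient condition whenever $24n-1$ is exactly divisible by an odd power of $5$. It involves the $5$-Selmer groups of the curves $Y^2=X(X+N)(X-3N)$, which have root number $-1$. For example, if $n\not\equiv4\pmod5$ and $25\nmid\beta(5n+4)$, then the curve with $N=24n+19$ has rank one. We also obtain congruences for $\beta(n)$ indexed by Pythagorean triples.
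\end{abstract}
\maketitle

\section{Introduction}

The crank of a partition was predicted by Dyson and constructed by Andrews and Garvan \cite{AG} in order to explain Ramanujan's congruences for the partition function $p(n)$. A partition without ones has crank equal to its largest part. A partition with $\mu>0$ ones has crank $\nu-\mu$, where $\nu$ counts the parts exceeding $\mu$. Write $\beta(n)=M_e(n)-M_o(n)$ for the difference between the numbers of partitions of $n$ with even and with odd crank. With the usual convention at $n=1$,
$$g(q):=\sum_{n\ge0}\beta(n)q^n=\prod_{n\ge1}\frac{1-q^n}{(1+q^n)^2}.$$
Choi, Kang and Lovejoy found that $\beta(n)$ has a family of congruences like that of $p(n)$.

\begin{thm}\cite[Theorem 1.3]{CKL}\label{family}
If $\alpha\ge0$ and $5^{2\alpha+1}$ divides $24n-1$, then $5^{\alpha+1}$ divides $\beta(n)$.
\end{thm}

Their paper ends with two questions. The first, whether $5$ is the only prime with a congruence of Ramanujan's type, was settled by Dewar \cite{Dewar}. The second asks for arithmetic progressions on which Theorem \ref{family} gains a power of $5$, as Lovejoy and Ono \cite{LO} had found for $p(n)$. The method of \cite{LO}, like that of Treneer \cite{Tr}, uses Hecke operators. It compares values of $24n-1$ that differ by a square factor, and it leaves open what happens at the first member of each square class.

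In this paper we show that this is decided by an elliptic curve. Let
$$E:\ Y^2=X(X-1)(X+3).$$
This is the modular curve $X_0(24)$. With $q=e^{2\pi i\tau}$ and $\eta$ the Dedekind eta function, its newform is
$$f_E=\eta(2\tau)\eta(4\tau)\eta(6\tau)\eta(12\tau)=\sum a(n)q^n=q-q^3-2q^5+q^9+4q^{11}-\cdots.$$
Let $\chi_d$ be the Kronecker character of discriminant $d$. For squarefree $N\equiv19\pmod{24}$, the twist of $E$ by $-N$ is
$$E_N:\ Y^2=X(X+N)(X-3N).$$
It has root number $\chi_{-N}(-24)=-1$. For an elliptic curve $A/\Q$ and a prime $p$, the \emph{strict Selmer group} is
$$\St_p(A)=\ker\big(\Sel_p(A)\longrightarrow A(\Q_p)/pA(\Q_p)\big).$$

\begin{thm}\label{main}
Suppose that $24n-1=5^{2\alpha+1}Nm^2$, where $N$ is squarefree, $m\ge1$ and $5\nmid Nm$. Then $\beta(n)\equiv0\pmod{5^{\alpha+2}}$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha\equiv1\pmod6$ and $N\equiv\pm2\pmod5$, or $\alpha\equiv2\pmod6$ and $N\equiv\pm1\pmod5$;
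\item[(ii)] $\sum_{d\mid m}\mu(d)\chi_{-N}(d)a(m/d)\equiv0\pmod5$;
\item[(iii)] $\St_5(E_N)\ne0$.
\end{enumerate}
\end{thm}

Conditions (i) and (ii) supply the progressions requested in \cite{CKL}. For instance $a(7)=0$, so (ii) holds whenever $7^3$ exactly divides $24n-1$. The substance of the theorem is (iii), and it is useful in both directions. In one direction, a count of partitions forces a rational point to exist.

\begin{corol}\label{rank}
Let $n\not\equiv4\pmod5$, and let $N$ be the squarefree part of $24n+19$. If $25\nmid\beta(5n+4)$, then $E_N(\Q)$ has rank one and the Tate--Shafarevich group $\Sha(E_N)$ is finite of order prime to $5$. In particular, there is a triangle with rational sides, an angle of $120^\circ$, and area $(24n+19)\sqrt3$.
\end{corol}

In Fujiwara's language \cite{Fu}, $24n+19$ is then a $2\pi/3$-congruent number. For example $\beta(4)=5$, and the triangle with sides $1995/136$, $544/105$ and $254659/14280$ has area $19\sqrt3$. In Tunnell's criterion \cite{Tu} for the classical congruent numbers, a nonzero coefficient rules a triangle out. Here a coefficient that is nonzero modulo $25$ shows that one exists.

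In the other direction, rational points give congruences.

\begin{thm}\label{pyth}
Let $x^2+y^2=z^2$ be a primitive Pythagorean triple with $y\equiv3\pmod6$ and $25\mid xyz$, and put $K=4x^2+3y^2$. Suppose either that $K$ is squarefree, or that $\leg{K}{17}=-1$ and $17\nmid xyz$. Then for all $\alpha\ge0$,
$$\beta\left(\frac{5^{2\alpha+1}K+1}{24}\right)\equiv0\pmod{5^{\alpha+2}}.$$
\end{thm}

The triple $(44,117,125)$ has $K=7\cdot19\cdot367$, and so $25\mid\beta(10169)$. The triples $(2k,k^2-1,k^2+1)$ give
$$\beta\left(\frac{15k^4+50k^2+16}{24}\right)\equiv0\pmod{25}\qquad\text{for }k\equiv26\pmod{2550}.$$
The first instance of (iii) is $\beta(34)=150$, where $N=163$. Correspondingly, the triple $(2rs,r^2-s^2,r^2+s^2)$ with $r=93500$ and $s=42407$ has $K$ equal to $163$ times a square, and $125\mid r$.

Guo and Ono \cite{GO} were the first to connect partitions with Selmer groups. They related $p(n)$ modulo the primes from $13$ to $31$ to central $L$-values of higher weight and, assuming the Bloch--Kato conjecture, to Tate--Shafarevich groups. Our first step is similar and leads to a newform of weight $12$. This form turns out to be congruent modulo $5$ to the \emph{derivative} of $f_E$, and the congruence reverses root numbers. That forms of half-integral weight should detect twists of rank one in this way is an idea of Jochnowitz \cite{Jo}. Other links with central derivatives appear in \cite{BO,DT}. We prove what we need for a general curve and prime. Below, $A^{(d)}$ is the twist of $A$ by $\chi_d$.

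\begin{thm}\label{general}
Let $A/\Q$ be an elliptic curve of conductor $M$, with good ordinary reduction at a prime $p\ge5$. Assume that
\begin{enumerate}
\item[(a)] the Galois representation on $A[p]$ is surjective, and is ramified at some prime exactly dividing $M$;
\item[(b)] $a_p(A)^2\not\equiv1\pmod p$, and $A[p]$ is nonsplit over $\Q_p$.
\end{enumerate}
Let $\Phi$ be a newform of even weight $k$ on $\Gamma_0(M)$ such that $a_\ell(\Phi)\equiv\ell^{k/2-1}a_\ell(A)$ for all primes $\ell\nmid Mp$, modulo a prime $\mathfrak p$ above $p$. Let $d_0$ be a fundamental discriminant prime to $Mp$ such that
\begin{enumerate}
\item[(c)] $A^{(d_0)}$ has root number $-1$, and $A^{(d_0)}(\Q_\ell)[p]=0$ for all $\ell\mid M$;
\item[(d)] $\St_p(A^{(d_0)})=0$ and $L(\Phi\otimes\chi_{d_0},k/2)\ne0$.
\end{enumerate}
If $d$ is a fundamental discriminant and $d/d_0$ is a square at every place dividing $Mp\infty$, then the algebraic number
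$$\sqrt{\frac{d_0}{d}}\ \frac{L(\Phi\otimes\chi_d,k/2)}{L(\Phi\otimes\chi_{d_0},k/2)}$$
is integral at $\mathfrak p$. It is a unit at $\mathfrak p$ if and only if $\St_p(A^{(d)})=0$.
\end{thm}

The form $\Phi$ need not be ordinary, and $k$ may exceed $p$. The proof rests on Kato's Euler system \cite{Kato}, the main conjecture of Skinner and Urban \cite{SU}, and Nakamura's congruences between zeta elements \cite{Na}.

In Section 2 we reduce the whole family to one eta product, and in Section 3 we find its Shimura lift. Theorem \ref{general} is proved in Section 4, and the remaining results in Section 5.

\section{The leading $5$-adic digit}

Define
$$f(\tau)=\eta(\tau)^7\eta(2\tau)^6=\sum_{N\equiv19\ (24)}c(N)q^{N/24}=q^{19/24}(1-7q+8q^2+49q^3-\cdots),$$
and put $\theta=q\frac{d}{dq}$. In this section $N$ need not be squarefree.

\begin{thm}\label{digit}
Let $(s_0,t_0)=(1,0)$ and $(s_{\alpha+1},t_{\alpha+1})=(3s_\alpha+t_\alpha,\,s_\alpha+t_\alpha)$. For $\alpha\ge0$ and $N\equiv19\pmod{24}$,
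$$\frac{1}{5^{\alpha+1}}\,\beta\left(\frac{5^{2\alpha+1}N+1}{24}\right)\equiv\left(s_\alpha+t_\alpha-t_\alpha\leg N5\right)c(N)\pmod5.$$
\end{thm}

We need the following facts from \cite[Section 2]{CKL}. Put $\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}$ and
$$F=q\,\frac{g(q)}{g(q^{25})},\qquad G=q\,\frac{\psi(q^5)^2}{\psi(q)^2}.$$
There are integers $a_{ij}$ and $b_{ij}$ with $G^i|U_5=\sum_{j\ge1}a_{ij}G^j$ and $FG^i|U_5=\sum_{j\ge1}b_{ij}G^j$ for $i\ge1$. Let $L_1=5G$, $L_{2\alpha+2}=L_{2\alpha+1}|U_5$ and $L_{2\alpha+3}=FL_{2\alpha+2}|U_5$. Then
\begin{equation}\label{gen}
\sum_{N\equiv19\ (24)}\beta\left(\frac{5^{2\alpha+1}N+1}{24}\right)q^{N/24}=\frac{\eta(5\tau)^3}{\eta(10\tau)^2}\,L_{2\alpha+1}.
\end{equation}
Write $L_{2\alpha+1}=5^{\alpha+1}\sum x_jG^j$ and $L_{2\alpha+2}=5^{\alpha+1}\sum y_jG^j$, and let $v$ be the $5$-adic valuation. By \cite[Lemmas 2.2--2.4]{CKL},
\begin{equation}\label{bounds}
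v(a_{ij}),\,v(b_{ij})\ge\left\lfloor\frac{5j-i-1}6\right\rfloor,\qquad v(x_j)\ge\left\lfloor\frac{j-1}2\right\rfloor,\qquad v(y_j)\ge\left\lfloor\frac j2\right\rfloor.
\end{equation}

\begin{lem}\label{rec}
We have $L_{2\alpha+1}/5^{\alpha+1}\equiv s_\alpha G+t_\alpha G^2\pmod5$.
\end{lem}
\begin{proof}
By \eqref{bounds} it suffices to follow $x_1$ and $x_2$. Let $x_j'$ denote $x_j$ with $\alpha+1$ in place of $\alpha$, so that $y_j=\sum_ix_ia_{ij}$ and $5x_j'=\sum_iy_ib_{ij}$. From
\begin{align*}
g&=1-3q+2q^2-q^3+5q^4-5q^5+3q^6-5q^7+6q^8-\cdots,\\
\psi^{-2}&=1-2q+3q^2-6q^3+11q^4-18q^5+28q^6-44q^7+69q^8-104q^9+\cdots
\end{align*}
we find
\begin{gather*}
a_{11}=11,\quad a_{12}=-60,\quad a_{21}=-24,\quad a_{22}=675,\\
b_{11}=-20,\quad b_{12}=305,\quad b_{21}=24.
\end{gather*}
The bounds \eqref{bounds} give $v(y_ib_{i4})\ge3$ for all $i$. Hence $25\mid x_4$ for every $\alpha$, the case $\alpha=0$ being trivial. With this, \eqref{bounds} gives
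$$y_1\equiv x_1+x_2\pmod5,\qquad y_2\equiv15x_1\pmod{25},$$
and $25\mid y_j$ for $j\ge3$. Since $5\mid b_{22}$, it follows that modulo $5$
$$x_1'\equiv-4(x_1+x_2)+72x_1\equiv3x_1+x_2,\qquad x_2'\equiv61(x_1+x_2)\equiv x_1+x_2.$$
The lemma follows by induction.
\end{proof}

\begin{lem}\label{twist}
We have $\theta^2f\equiv(1-G)f\pmod5$.
\end{lem}
\begin{proof}
Let $\mathcal E_k$ be the normalized Eisenstein series of level one. Since $\mathcal E_2\equiv\mathcal E_6\pmod 5$,
$$h:=\theta f/f\equiv3\mathcal E_6(\tau)+3\mathcal E_6(2\tau)\equiv1+3q+2q^2+2q^3+\cdots.$$
The operator $\theta$ raises weights modulo $5$ by $6$. So $\theta^2f/f=h^2+\theta h$ is congruent to a form of weight $12$ on $\Gamma_0(2)$. The same is true of $1-G$, because $G\equiv\eta(2\tau)^{16}/\eta(\tau)^8$ and $\mathcal E_4\equiv1$. Both series begin $1+4q+2q^2+2q^3$ modulo $5$, and the Sturm bound is $3$.
\end{proof}

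We have $G\,\eta(5\tau)^3/\eta(10\tau)^2\equiv f\pmod5$. By Lemmas \ref{rec} and \ref{twist}, the series \eqref{gen} divided by $5^{\alpha+1}$ is therefore congruent to $s_\alpha f+t_\alpha(f-\theta^2f)$. As $(N/24)^2\equiv\leg N5\pmod5$, this proves Theorem \ref{digit}. \qed

\section{The Shimura lift}

Define $\Phi=\sum_{m\text{ odd}}A(m)q^m$ by
\begin{equation}\label{defA}
A(m)=\sum_{de=m}\chi_{-19}(d)\,d^5\leg e3c(19e^2).
\end{equation}
Since $c(475)=1935$, we have $\Phi=q-243q^3+1190q^5+\cdots$.

\begin{thm}\label{lift}
The series $\Phi$ is a newform of weight $12$ on $\Gamma_0(24)$, and $\Phi\equiv\theta f_E\pmod5$. We have $L(\Phi\otimes\chi_{-19},6)\ne0$. For squarefree $N\equiv19\pmod{24}$ and $(m,6)=1$,
\begin{gather}
c(N)^2=\left(\frac N{19}\right)^{11/2}\frac{L(\Phi\otimes\chi_{-N},6)}{L(\Phi\otimes\chi_{-19},6)},\label{wald}\\
c(Nm^2)\equiv\leg m3m\,c(N)\sum_{d\mid m}\mu(d)\chi_{-N}(d)a(m/d)\pmod5.\label{hecke}
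\end{gather}
\end{thm}

The proof takes three steps. Let $S$ and $T$ be the usual generators of the metaplectic cover of $\mathrm{SL}_2(\Z)$. The elements $T$ and $ST^2S^{-1}$ generate the preimage of $\Gamma_0(2)$. The exponents of $f$ lie in $\frac{19}{24}+\Z$. Those of $f|S$, a multiple of $\eta(\tau)^7\eta(\tau/2)^6$, lie in $\frac5{12}+\frac12\Z$.

\begin{lem}\label{eigen}
The form $f(24\tau)\in S_{13/2}(\Gamma_0(1152),\chi_{12})$ is an eigenform of $T(\ell^2)$ for every prime $\ell\ge5$.
\end{lem}
\begin{proof}
The operator $T(\ell^2)$ preserves the residue classes of exponents modulo $24$, and it commutes with the Fricke involution. So if $f(24\tau)|T(\ell^2)=f_\ell(24\tau)$, the exponents of $f_\ell$ and $f_\ell|S$ lie in the two progressions above. Thus $f_\ell/f$ is invariant under $\Gamma_0(2)$. Now $f$ has no zeros in the upper half plane, and at each cusp its order is the least positive member of the progression. Hence $f_\ell/f$ has no poles and is constant.
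\end{proof}

Let $\lambda_\ell$ be the eigenvalue. By \cite[Theorem 1.9]{Sh},
\begin{equation}\label{euler}
\sum A(m)m^{-s}=(1+3^{5-s})^{-1}\prod_{\ell\ge5}\left(1-\leg\ell3\lambda_\ell\ell^{-s}+\ell^{11-2s}\right)^{-1},
\end{equation}
and for squarefree $N\equiv19\pmod{24}$ and $(m,6)=1$,
\begin{equation}\label{exacthecke}
c(Nm^2)=\leg m3c(N)\sum_{d\mid m}\mu(d)\chi_{-N}(d)d^5A(m/d).
\end{equation}

\begin{lem}\label{new}
The series $\Phi$ is a newform in $S_{12}(\Gamma_0(24))$.
\end{lem}
\begin{proof}
Identify $x=(u,v,w)\in\Q^3$ with the binary form $6uX^2+vXY+wY^2$, and put
$$Q(x)=\frac{v^2-24uw}{456},\qquad(x,x')=\frac{vv'}{228}-\frac{uw'+u'w}{19}.$$
The lattice $\Lambda=38\Z\times228\Z\times38\Z$ is even, has signature $(2,1)$, and is stable under $\Gamma_0(6)$. Its dual is $\Lambda'=\frac12\Z\times\Z\times\frac12\Z$. Let $\kappa(x)=\leg e{19}$ if $x$ is $e$ times the square of a nonzero linear form modulo $19$, and let $\kappa(x)=0$ otherwise. Define $\varphi$ on $\Lambda'/\Lambda$ by
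$$\varphi(x)=(-1)^{u+w}\leg v3\kappa(x)\qquad\text{if $u,w\in\Z$ and $v$ is odd},$$
and by $\varphi(x)=0$ otherwise. On the support of $\varphi$ we have $Q\in\frac{19}{24}+\Z$.

The function $\varphi$ is a product of factors at $2$, $3$ and $19$. Suppose that its Fourier transform is nonzero at $x$. The factor at $2$ changes sign under $u\mapsto u+1$ and $w\mapsto w+1$ and is invariant under $v\mapsto v+2$, so $u,w\in\frac12+\Z$ and $v$ is even. The factor at $3$ is odd, so $3\nmid v$. The transform of $\kappa$ at $x$ is a multiple of the sum of the Legendre symbols of the values of $x$ on $\mathbb P^1(\F_{19})$, and this sum vanishes unless $19\mid v^2-24uw$. Together these conditions give $Q(x)\in\frac5{12}+\frac12\Z$.

It follows that, for the Weil representation of $\Lambda$, the vector valued function $f\varphi$ is fixed by $T$ and $ST^2S^{-1}$. So $f\varphi|(1+S+ST)$ is a cusp form of weight $13/2$ for the full metaplectic group. Its last two summands are supported where $u\notin\Z$. We take its theta lift, in the form given by Borcherds \cite[Theorem 14.3]{Bo}. This has weight $12$, and the expansions in that theorem show that it vanishes at every cusp. At the cusp given by the isotropic vector $(0,0,38)$ its expansion is
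$$\sum_{v,d>0}d^5c(v^2/19)\,e^{2\pi i dv\tau/38}\sum_{w\bmod38}\varphi(0,v,w)\,e^{2\pi idw/38}.$$
The inner sum vanishes unless $d$ is odd and $v=19e$ with $e$ odd. In that case it is a fixed nonzero multiple of $\leg e3\chi_{-19}(d)$. Hence the lift is a nonzero multiple of $\Phi(\tau/2)$.

A matrix $\left(\begin{smallmatrix}*&r\\6s&*\end{smallmatrix}\right)\in\Gamma_0(6)$ multiplies $\varphi$, and hence the lift, by $(-1)^{r+s}$. Therefore $\Phi\in S_{12}(\Gamma_0(24))$, and its trace to $\Gamma_0(12)$ is zero. Also $\Phi|U_2=0$, so $\Phi$ is new at $2$. By \eqref{euler} it is an eigenform. It is new at $3$ because $|A(3)|=3^5$, whereas the eigenvalues of $U_3$ on forms that are old at $3$ have absolute value $3^{11/2}$.
\end{proof}

By \eqref{euler}, the newform attached to $f(24\tau)$ by Shimura is $\Phi\otimes\chi_{-3}$. All $N\equiv19\pmod{24}$ lie in one square class of $\Q_2$ and in one of $\Q_3$. Since $c(19)=1$, Waldspurger's theorems (\cite{Wa1} and \cite[Corollaire 2]{Wa2}) give $L(\Phi\otimes\chi_{-19},6)\ne0$ and \eqref{wald}.

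\begin{lem}\label{cong}
We have $\Phi\equiv\theta f_E\pmod5$.
\end{lem}
\begin{proof}
The coefficients of $q^3$ show that $\Phi$ and $f_E$ are both fixed by the Atkin--Lehner involution $W_3$. The twist $\Phi\otimes\chi_{-19}$ has root number $+1$ and $\chi_{-19}(-24)=-1$, so $\Phi|W_{24}=-\Phi$. Also $f_E|W_{24}=-f_E$. Both forms change sign under $\tau\mapsto\tau+\frac12$. These three maps generate a group $\mathcal W$ which normalizes $\Gamma_0(24)$ and is transitive on its eight cusps.

Consider the Rankin--Cohen bracket
$$\Psi=\mathcal E_8\,\theta f_E-\tfrac14f_E\,\theta\mathcal E_8\in S_{12}(\Gamma_0(24)).$$
Each $\gamma\in\mathcal W$ is represented by an integer matrix of determinant prime to $5$, so $\mathcal E_8|\gamma\equiv1\pmod5$. The bracket commutes with $\gamma$, and therefore
$$(\Phi-\Psi)|\gamma\equiv\pm(\Phi-\theta f_E)\equiv O(q^7)\pmod5.$$
Thus the reduction of $\Phi-\Psi$ has at least $56$ zeros on $X_0(24)$. A nonzero form of weight $12$ has $48$.
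\end{proof}

Since $d^5\equiv d\pmod5$, Lemma \ref{cong} turns \eqref{exacthecke} into \eqref{hecke}. This completes the proof of Theorem \ref{lift}. \qed

\section{Proof of Theorem \ref{general}}

In this section $A$, $p$ and $\Phi$ are as in Theorem \ref{general}. Let $\OO$ be the ring of integers of the $\mathfrak p$-adic completion of the coefficient field of $\Phi$, with residue field $\F$. Let $d$ run over the discriminants in the theorem, all of which are prime to $Mp$. Put $V_d=A^{(d)}[p]\otimes\F$, and let $\Gamma_d$ be the Galois group of the maximal extension of $\Q$ unramified outside $Mpd\infty$.

We have $H^0(\Q_\ell,V_d)=0$ for all $\ell\mid Mpd$. This follows from (c) when $\ell\mid M$, from (b) when $\ell=p$, and from additive reduction when $\ell\mid d$. Local duality and the local Euler characteristic then give
\begin{equation}\label{local}
\begin{gathered}
H^2(\Q_\ell,V_d)=0\quad(\ell\mid Mpd),\qquad H^1(\Q_\ell,V_d)=0\quad(\ell\mid Md),\\
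\dim H^1(\Q_p,V_d)=2.
\end{gathered}
\end{equation}
So $\St_p(A^{(d)})\otimes\F$ is the kernel of $H^1(\Gamma_d,V_d)\to H^1(\Q_p,V_d)$. By Poitou--Tate duality it is dual to $H^2(\Gamma_d,V_d)$.

Let $\phi$ be either $\Phi$ or the newform $f_A$ of $A$. Let $T_\phi$ be a stable $\OO$-lattice in the self-dual Tate twist of its Galois representation, and put $T_{\phi,d}=T_\phi\otimes\chi_d$. By (a) and the assumed congruence, $T_\phi$ is self-dual and $T_{\phi,d}\otimes\F\cong V_d$ in both cases.

Kato \cite[Theorem 12.5]{Kato} constructs a class $\mathbf z_{\phi,d}$ in the Iwasawa cohomology of $T_{\phi,d}$ over the cyclotomic $\Z_p$-extension. We take the class attached to a basis of the relevant eigenspace of complex conjugation in $T_\phi$, with the Euler factors at the primes dividing $M$ removed. Let $z_{\phi,d}\in H^1(\Gamma_d,T_{\phi,d})$ be its image over $\Q$. Kato's reciprocity law says that
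\begin{equation}\label{recip}
\exp^*(z_{\phi,d})=r_{\phi,d}\sqrt d\;\omega_\phi,\qquad r_{\phi,d}\sqrt d=\pm C_\phi\,L(\phi\otimes\chi_d,k_\phi/2).
\end{equation}
Here $k_\phi$ is the weight, $\omega_\phi$ is the de Rham class of $\phi$, and $r_{\phi,d}$ is algebraic. The nonzero constant $C_\phi$ consists of a period and the Euler factors at $Mp$, so it is the same for all our $d$.

\begin{lem}\label{naka}
The classes $z_{\Phi,d}$ and $z_{f_A,d}$ have the same image $\bar z_d\in H^1(\Gamma_d,V_d)$, up to a factor in $\F^\times$.
\end{lem}
\begin{proof}
Let $\omega$ be the Teichm\"uller character. The newforms $\Phi$ and $f_A\otimes\omega^{k/2-1}$ have the same residual representation $\bar\rho$. By (a), $\bar\rho$ is absolutely irreducible over $\Q(\zeta_p)$. By (b), its restriction to a decomposition group at $p$ has only scalar endomorphisms, and the ratio of its two characters is not $\omega^{\pm1}$. Together with $p\ge5$, these are the hypotheses of Nakamura's theorem \cite[Theorem 1.1]{Na}; see also \cite{CW}.

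That theorem provides, over $\Q(\zeta_{|d|p^\infty})$, a zeta morphism for the universal deformation of $\bar\rho$ unramified outside $Mp$. At each newform it specializes to Kato's morphism with the Euler factors at $M$ removed. So the morphisms for our two newforms agree modulo $\mathfrak p$. Kato's morphism is characterized by its reciprocity law, and it therefore commutes with twisting by $\omega$. Finally, the two characters of $\operatorname{Gal}(\Q(\zeta_{|d|p^\infty})/\Q)$ that twist these specializations into $T_{\Phi,d}$ and $T_{f_A,d}$ are congruent modulo $\mathfrak p$. Twisting by them and corestricting to $\Q$ gives the lemma.
\end{proof}

\begin{lem}\label{prim}
The restriction of $\bar z_d$ to $\Q_p$ lies in the Kummer line $A^{(d)}(\Q_p)\otimes\F$. It is nonzero if and only if $\St_p(A^{(d)})=0$.
\end{lem}
\begin{proof}
The root number of $A^{(d)}$ is $-1$. So $\exp^*(z_{f_A,d})=0$ by \eqref{recip}, which gives the first assertion. For the second, note that the $p$-adic representation of $A^{(d)}$ is surjective, by (a) and because $p\ge5$. By (c), the Euler factors we removed are units of the Iwasawa algebra $R$.

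If $\bar z_d\ne0$, then $z_{f_A,d}$ is indivisible. The Euler system bound \cite[Theorem 2.2.2 and Section 3.5]{Ru} then shows that the strict Selmer group vanishes.

Conversely, suppose that $\St_p(A^{(d)})=0$. Then $H^2(\Gamma_d,V_d)=0$, and the global Euler characteristic gives $\dim H^1(\Gamma_d,V_d)=1$. By Nakayama's lemma the Iwasawa cohomology groups of $T_{f_A,d}$ satisfy $\mathbf H^2=0$ and $\mathbf H^1\cong R$, and $\mathbf H^1$ maps onto $H^1(\Gamma_d,V_d)$. Under (a), the main conjecture holds integrally for $A^{(d)}$ \cite[Theorem 3.29]{SU}. In Kato's form \cite[Section 17.13]{Kato}, it says that $\mathbf H^1/R\,\mathbf z_{f_A,d}$ and $\mathbf H^2$ have the same characteristic ideal. Hence $\mathbf z_{f_A,d}$ generates $\mathbf H^1$, and $\bar z_d\ne0$. Its restriction to $\Q_p$ is nonzero because $\St_p(A^{(d)})=0$.
\end{proof}

It remains to see that $\exp^*$ for $\Phi$ detects the Kummer line. We use the fact that a hyperbolic plane has just two isotropic lines, a device familiar from the comparison of Selmer groups in \cite{KMR}.

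Since $d/d_0$ is the square of a unit of $\Z_p$, we may identify all the groups $H^1(\Q_p,T_{\Phi,d})$ with one group $H$. By \eqref{local} and the vanishing of $H^0(\Q_p,V_d)$, it is free of rank two and $H\otimes\F=H^1(\Q_p,V_d)$. The cup product is a perfect symmetric pairing on $H$. The kernel of $\exp^*$ is the Bloch--Kato subgroup $H^1_f$, a saturated isotropic line $\OO e$. As $p$ is odd, we can complete $e$ to a basis $e,e'$ with $e'$ isotropic and $\langle e,e'\rangle=1$.

Write the restriction of $z_{\Phi,d}$ as $u_de+v_de'$. The local invariants of $z_{\Phi,d}\cup z_{\Phi,d}$ sum to zero, and by \eqref{local} they vanish away from $p$. Hence $u_dv_d=0$.

Take $d=d_0$ first. By (d) and \eqref{recip} we have $v_{d_0}\ne0$, and so $u_{d_0}=0$. By (d) and Lemma \ref{prim}, $v_{d_0}$ is a unit and the Kummer line is spanned by the reduction of $e'$. For general $d$, Lemma \ref{prim} now says that $v_d$ is a unit exactly when $\St_p(A^{(d)})=0$. By \eqref{recip}, $v_d/v_{d_0}$ is a unit times $r_{\Phi,d}/r_{\Phi,d_0}$, and up to sign this is the number in the theorem. \qed

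\section{Proof of Theorems \ref{main} and \ref{pyth}}

We apply Theorem \ref{general} to $A=E$, $p=5$ and the form $\Phi$ of Section 3.

\begin{lem}\label{hyp}
Conditions {\rm(a)} and {\rm(b)} hold for $E$ at $5$. Condition {\rm(c)} holds for $d_0=-N$ whenever $N\equiv19\pmod{24}$ is squarefree.
\end{lem}
\begin{proof}
The curve $E$ has multiplicative reduction at $3$ and discriminant $2^83^2$. So inertia at $3$ acts on $E[5]$ through a group of order $5$. Frobenius at $7$ has characteristic polynomial $x^2+2$, which is irreducible modulo $5$. Hence the image contains $\mathrm{SL}_2(\F_5)$, and (a) follows.

Next, $a(5)=-2$. The curve $E$ is the Legendre curve with parameter $\lambda=-3$. The Legendre curve with $\lambda=2$ has the same reduction and has complex multiplication by $\Z[i]$, so it is the canonical lift. Since $\lambda$ is an \'etale coordinate on the deformation space and $-3\not\equiv2\pmod{25}$, the Serre--Tate parameter of $E$ is not $1$ modulo $25$. It is therefore not a fifth power in an unramified extension, and $E[5]$ is nonsplit.

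Finally, $E_N$ has additive reduction at $2$ and reduction of type $I_2$ at $3$. In neither case is there a local point of order $5$.
\end{proof}

For (d) we need points. Let $(x,y,z)$ be a primitive Pythagorean triple with $y\equiv3\pmod6$, and write $4x^2+3y^2=Nm^2$ with $N$ squarefree. Then $N\equiv19\pmod{24}$. Exactly one of $x,y,z$ is divisible by $5$, and it follows that $5\nmid Nm$. The point
\begin{equation}\label{point}
P=\left(-\frac{Nx^2}{z^2},\ \frac{N^2xym}{z^3}\right)
\end{equation}
lies on $E_N$. Let $\hat h$ be the canonical height, normalized to differ boundedly from the logarithmic height of $X$.

\begin{lem}\label{points}
Every point of infinite order in $E_N(\Q)$ has $\hat h\ge\frac1{16}\log3N$. The point $P$ has infinite order and $\hat h(P)<\log Nm^2$. It lies in $5E_N(\Q_5)$ if and only if $25\mid xyz$.
\end{lem}
\begin{proof}
The duplication formula is $X(2R)=(X^2+3N^2)^2/4Y^2$. Let $R$ be a point of infinite order with $X(R)\ge3N$ and nonsingular reduction everywhere, and let $t$ be the numerator of $X(R)$. Tate's series gives
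\begin{equation}\label{tate}
\hat h(R)=\log t+\frac12\sum_{j\ge0}4^{-j}\log\left(1+\frac{3N^2}{X(2^jR)^2}\right).
\end{equation}
In particular $\hat h(R)\ge\log3N$. The model has discriminant $2^83^2N^6$ and is minimal. Its Tamagawa numbers divide $4$, so this applies to four times any point of infinite order. The first assertion follows.

For the point \eqref{point},
$$X(2P)=\left(\frac{x^4+3z^4}{2xyzm}\right)^2,$$
and $x^4+3z^4$ is prime to $6xyzNm$. Thus $2P$ has infinite order and nonsingular reduction everywhere. Since $3(x^4+3z^4)\le(x^2+3z^2)^2=(Nm^2)^2$, formula \eqref{tate} gives
$$\hat h(P)\le\log Nm^2-\tfrac12\log3+\tfrac16\log\tfrac43<\log Nm^2.$$
Lastly, $E_N(\F_5)$ has order $4$ or $8$, and $2P$ lies in the formal group at $5$ with parameter of valuation $v(xyz)$. This gives the last assertion.
\end{proof}

\begin{lem}\label{base}
We have $\St_5(E_{19})=\St_5(E_{43})=0$.
\end{lem}
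\begin{proof}
We use the points $P$ given by the following triples.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $(x,y,z)$ & $m$ & $\hat h(P)$ & $L'(E_N,1)$\\
\hline
$19$ & $(8,15,17)$ & $7$ & $6.25$ & $4.83$\\
$43$ & $(2840,4641,5441)$ & $1501$ & $17.8$ & $9.15$\\
\hline
\end{tabular}
\end{center}
The heights come from \eqref{tate}, and the derivatives from the series
$$L'(E_N,1)=2\sum_{n\ge1}\frac{\chi_{-N}(n)a(n)}n\int_1^\infty e^{-2\pi nt/(N\sqrt{24})}\,\frac{dt}t.$$
The period lattice of $E$ is $\Z\omega_1+\Z i\omega_2$ with $\omega_1\approx2.157$ and $\omega_2\approx1.686$, and $L(E^{(5)},1)\approx1.929$. All these decimals are needed only to within one percent.

The number $\sqrt5\,L(E^{(5)},1)/\omega_1$ is an integer by Birch's formula, since the cusps $j/5$ with $5\nmid j$ are equivalent under $\Gamma_0(24)$. So it equals $2$. By the theorems of Gross--Zagier and Kolyvagin \cite{GZ,Ko}, $E^{(5)}(\Q)$ is finite and $E_N(\Q)$ has rank one. Let $P_0$ generate $E_N(\Q)$ modulo torsion, with $P\equiv bP_0$ and $b>0$. Lemma \ref{points} shows that $b\le7$. It also shows that $P\notin5E_N(\Q_5)$, so $5\nmid b$.

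The primes $2$ and $3$ split in $\Q(\sqrt{-5N})$. Let $R\in E(\Q(\sqrt5,\sqrt{-N}))$ be the sum of the Heegner points of discriminant $-5N$ on $E=X_0(24)$, weighted by the genus character of the factorization $5\cdot(-N)$. The Gross--Zagier formula \cite[Theorem I.6.3]{GZ} reads
$$L'(E_N,1)\,L(E^{(5)},1)=\frac{4\omega_1\omega_2}{\sqrt{5N}}\,\hat h(R).$$
Thus $L'(E_N,1)=\Omega_N\hat h(R)$, where $\Omega_N=2\omega_2/\sqrt N$ is the real period of $E_N$. As $E^{(5)}(\Q)$ is finite, $2R\equiv\pm b'P_0$ modulo torsion for some integer $b'\ge0$. The table shows that $\hat h(R)/\hat h(P)$ is within $0.04$ of $1$. Hence $|b'/b-2|<1/7$, which forces $b'=2b$. We conclude that
$$\frac{L'(E_N,1)}{\Omega_N\,\hat h(P_0)}=b^2$$
exactly, and this is prime to $5$.

The $p$-part of the Birch and Swinnerton-Dyer formula is known for curves of analytic rank one when $p>3$ is a good ordinary prime with surjective $p$-adic representation \cite[Corollary 1.3.1]{BCS}. Therefore $\Sha(E_N)[5]=0$, and $\Sel_5(E_N)$ is generated by $P$. Since $P\notin5E_N(\Q_5)$, the lemma follows.
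\end{proof}

We can now prove Theorem \ref{main}. Its hypothesis implies $N\equiv19\pmod{24}$. Take $N_0=19$ if $N\equiv\pm1\pmod5$, and $N_0=43$ otherwise. Then $N/N_0$ is a square in $\Q_2$, $\Q_3$ and $\Q_5$. The coefficients $c(19)=1$ and $c(43)=-7$ are prime to $5$. By Theorem \ref{lift} and Lemmas \ref{hyp} and \ref{base}, Theorem \ref{general} applies with $d_0=-N_0$. With \eqref{wald} it gives
\begin{equation}\label{key}
c(N)\equiv0\pmod5\quad\Longleftrightarrow\quad\St_5(E_N)\ne0.
\end{equation}
By Theorem \ref{digit} and \eqref{hecke}, $\beta(n)/5^{\alpha+1}$ is congruent modulo $5$ to a unit times
$$\left(s_\alpha+t_\alpha-t_\alpha\leg N5\right)\cdot\sum_{d\mid m}\mu(d)\chi_{-N}(d)a(m/d)\cdot c(N).$$
For $0\le\alpha\le6$ the pairs $(s_\alpha,t_\alpha)$ are congruent to
$$(1,0),\ (3,1),\ (0,4),\ (4,4),\ (1,3),\ (1,4),\ (2,0).$$
So $s_\alpha\equiv0$ exactly when $\alpha\equiv2\pmod6$, and $s_\alpha+2t_\alpha\equiv0$ exactly when $\alpha\equiv1\pmod6$. The three factors thus vanish in cases (i), (ii) and (iii) respectively. \qed

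\medskip
For Corollary \ref{rank}, Theorem \ref{main} with $\alpha=0$ gives $\St_5(E_N)=0$. So $\Sel_5(E_N)$ has order at most $5$, and it is nonzero by Lemma \ref{prim}. Since the Cassels--Tate pairing is alternating, the $5^\infty$-Selmer group is $\Q_5/\Z_5$. At a good ordinary prime satisfying (a), Selmer corank one implies analytic rank one \cite{BSTW}. The assertions about $E_N(\Q)$ and $\Sha(E_N)$ then follow from \cite{GZ,Ko}. If $(X,Y)$ has infinite order, the lengths
$$\left|\frac YX\right|,\qquad4N\left|\frac XY\right|,\qquad\frac{X^2+3N^2}{|Y|}$$
form a triangle with an angle of $120^\circ$ and area $N\sqrt3$. Rescaling gives the required area. \qed

\medskip
For Theorem \ref{pyth}, write $K=Nm^2$ and take the point \eqref{point}. It lies in $5E_N(\Q_5)$ by Lemma \ref{points}. If $P\notin5E_N(\Q)$, its class is a nonzero element of $\St_5(E_N)$, and Theorem \ref{main} applies. So suppose that $P\in5E_N(\Q)$.

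If $m=1$, Lemma \ref{points} gives $\frac{25}{16}\log3N\le\hat h(P)<\log N$, which is absurd. In the other case $\chi_{-N}(17)=-1$ and $a(17)=2$, so $E_N(\F_{17})\cong\Z/2\Z\times\Z/10\Z$. Every multiple of $5$ in this group has order at most $2$. But $P$ reduces to an affine point with $Y\ne0$, again a contradiction. \qed

\section{Concluding Remarks}

Two questions remain. First, Theorem \ref{main} does not treat those $n$ for which $24n-1$ is exactly divisible by an even power of $5$. Sections 2 and 3 still apply and lead to $c(N)$ with $5\mid N$. However, $E_N$ then has additive reduction at $5$, so the main conjecture of \cite{SU} is not available. Does \eqref{key} continue to hold?

Second, we have determined when $\beta(5n+4)/5$ vanishes modulo $5$, but not its value. For squarefree $N=24n+19$, is that value given by the $5$-adic logarithm of a Heegner point on $E_N$? Since $2$ and $3$ are inert in $\Q(\sqrt{-N})$, the natural candidate comes from a Shimura curve of discriminant $6$.

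\begin{thebibliography}{99}
\bibitem{AG} G.~E. Andrews and F.~G. Garvan, Dyson's crank of a partition, \emph{Bull. Amer. Math. Soc.} 18 (1988), 167--171.
\bibitem{Bo} R.~E. Borcherds, Automorphic forms with singularities on Grassmannians, \emph{Invent. Math.} 132 (1998), 491--562.
\bibitem{BO} J.~H. Bruinier and K. Ono, Heegner divisors, $L$-functions and harmonic weak Maass forms, \emph{Ann. of Math.} 172 (2010), 2135--2181.
\bibitem{BCS} A. Burungale, F. Castella and C. Skinner, Base change and Iwasawa main conjectures for $\mathrm{GL}_2$, \emph{Int. Math. Res. Not.} (2025).
\bibitem{BSTW} A. Burungale, C. Skinner, Y. Tian and X. Wan, Zeta elements for elliptic curves and applications, preprint, 2024.
\bibitem{CKL} D. Choi, S.-Y. Kang and J. Lovejoy, Partitions weighted by the parity of the crank, \emph{J. Combin. Theory Ser. A} 116 (2009), 1034--1046; numbering as in arXiv:math/0703266.
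\bibitem{CW} P. Colmez and S. Wang, Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato, preprint, 2021.
\bibitem{DT} H. Darmon and G. Tornar\'{\i}a, Stark--Heegner points and the Shimura correspondence, \emph{Compos. Math.} 144 (2008), 1155--1175.
\bibitem{Dewar} M. Dewar, Non-existence of Ramanujan congruences in modular forms of level four, \emph{Canad. J. Math.} 63 (2011), 1284--1306.
\bibitem{Fu} M. Fujiwara, $\theta$-congruent numbers, in \emph{Number Theory (Eger, 1996)}, de Gruyter, 1998, 235--241.
\bibitem{GZ} B.~H. Gross and D.~B. Zagier, Heegner points and derivatives of $L$-series, \emph{Invent. Math.} 84 (1986), 225--320.
\bibitem{GO} L. Guo and K. Ono, The partition function and the arithmetic of certain modular $L$-functions, \emph{Int. Math. Res. Not.} (1999), 1179--1197.
\bibitem{Jo} N. Jochnowitz, A $p$-adic conjecture about derivatives of $L$-series attached to modular forms, \emph{Contemp. Math.} 165 (1994), 239--263.
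\bibitem{Kato} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, \emph{Ast\'erisque} 295 (2004), 117--290.
\bibitem{KMR} Z. Klagsbrun, B. Mazur and K. Rubin, Disparity in Selmer ranks of quadratic twists of elliptic curves, \emph{Ann. of Math.} 178 (2013), 287--320.
\bibitem{Ko} V.~A. Kolyvagin, Euler systems, in \emph{The Grothendieck Festschrift II}, Birkh\"auser, 1990, 435--483.
\bibitem{LO} J. Lovejoy and K. Ono, Extension of Ramanujan's congruences for the partition function modulo powers of $5$, \emph{J. Reine Angew. Math.} 542 (2002), 123--132.
\bibitem{Na} K. Nakamura, Zeta morphisms for rank two universal deformations, \emph{Invent. Math.} 234 (2023), 171--290.
\bibitem{Ru} K. Rubin, \emph{Euler Systems}, Ann. of Math. Studies 147, Princeton Univ. Press, 2000.
\bibitem{Sh} G. Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} 97 (1973), 440--481.
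\bibitem{SU} C. Skinner and E. Urban, The Iwasawa main conjectures for $\mathrm{GL}_2$, \emph{Invent. Math.} 195 (2014), 1--277.
\bibitem{Tr} S. Treneer, Congruences for the coefficients of weakly holomorphic modular forms, \emph{Proc. London Math. Soc.} 93 (2006), 304--324.
\bibitem{Tu} J.~B. Tunnell, A classical Diophantine problem and modular forms of weight $3/2$, \emph{Invent. Math.} 72 (1983), 323--334.
\bibitem{Wa1} J.-L. Waldspurger, Correspondance de Shimura, \emph{J. Math. Pures Appl.} 59 (1980), 1--132.
\bibitem{Wa2} J.-L. Waldspurger, Sur les coefficients de Fourier des formes modulaires de poids demi-entier, \emph{J. Math. Pures Appl.} 60 (1981), 375--484.
\end{thebibliography}

\end{document}
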